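\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Field}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\sd}{sd}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}

\begin{document}

\title[Random subcomplexes of type $A_k$ buildings are spherical]{Random subcomplexes of finite buildings\\ of type $A_k$ are spherical}
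\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schesler and Zaremsky proved that the proportion of induced subcomplexes of a finite building of type $A_k$ that are not $\floor{\frac{k-1}{2}}$-connected decays exponentially as the thickness grows.
We give a short proof of this theorem, using only linear algebra, a union bound, and barycentric subdivision.
The proof yields $(k-2)$-connectivity, which is optimal and was conjectured by them.
It follows that, for large thickness, the commutator subgroup of the associated right-angled Coxeter group maps onto $\Z$ with a kernel of type $\F_{k-1}$ but not $\FP_k$.
\end{abstract}

\maketitle

\section*{Introduction}

We say that a group \emph{algebraically $\F_m$-fibers} if it maps onto $\Z$ with a kernel of type $\F_m$, that is, a kernel having a classifying space with only finitely many cells of dimension at most $m$.
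Jankiewicz--Norin--Wise \cite{JNW21} showed that, for the commutator subgroup $W_L'$ of a right-angled Coxeter group $W_L$, algebraic $\F_1$-fibering can be deduced from the connectivity of certain induced subcomplexes of the defining flag complex $L$.
Schesler--Zaremsky \cite{SZ23} extended this to all $m$, and observed that it suffices for a large enough proportion of the induced subcomplexes of $L$ to be $(m-1)$-connected.
They found this behavior in the following complexes.

\begin{definition*}
For $k\ge 2$ and a prime power $q$, the \emph{building} $\Delta_k(q)$ of type $A_k$ is the simplicial complex whose vertices are the subspaces of $\Field_q^{k+1}$ other than $0$ and $\Field_q^{k+1}$, and whose simplices are the flags of such subspaces.
\end{definition*}

Their main theorem \cite[Theorem~8.7]{SZ23} says that, for fixed $k\ge 2$ and an increasing sequence of primes $(p_n)_{n\in\N}$, the proportion of induced subcomplexes of $\Delta_k(p_n)$ that are not $\floor{\frac{k-1}{2}}$-connected is exponentially decreasing in $n$.
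The proof occupies \cite[Sections~5--8]{SZ23}.
It uses the Moufang property and higher dimensional magic squares to control projections and convex hulls, deduces that random subcomplexes are unions of apartments, settles the cases $k=2,3$ from this, and then inducts on $k$ with the nerve lemma.

Here we give a direct proof that needs none of these tools and treats all $k$ at once.
It also gives more.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $k\ge 2$ and $N=k^k$.
The proportion of induced subcomplexes of $\Delta_k(q)$ that are not homotopy equivalent to a non-trivial wedge of $(k-1)$-spheres is at most
\[
q^{(k+1)^2(N+1)}\,(1-2^{-N})^{\floor{q/N}}.
\]
\end{theorem*}

Since $\floor{\frac{k-1}{2}}\le k-2$, this contains the theorem of Schesler--Zaremsky (Corollary~\ref{cor:SZ}).
It also confirms \cite[Conjecture~8.10]{SZ23}.
Their application to fibering is recovered, in the sharp form they predicted for these buildings.

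\begin{theorem*}[Theorem~\ref{thm:fibering}]
Let $k\ge 2$.
For all sufficiently large $q$, the group $W_{\Delta_k(q)}'$ maps onto $\Z$ with a kernel of type $\F_{k-1}$ but not of type $\FP_k$.
\end{theorem*}

The idea of the proof is as follows.
A classical way to construct null-homotopies in the building, used in Quillen's proof of the Solomon--Tits theorem \cite{Qui73}, is to add one fixed line to every subspace.
In a random subcomplex this fails, because about half of the sums are missing.
However, for any \emph{bounded} number of subspaces, some line does work.
We therefore use a separate line for each simplex.
The number of faces of a simplex is bounded independently of $q$, so if the lines are chosen in order of the dimension of the simplices, then each line has only boundedly many conditions to meet.
Adding up the lines along chains of simplices gives the null-homotopy by an explicit formula.

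\medskip

Several ingredients have precedents.
The estimate in Section~\ref{sec:extension}, which finds many disjoint witnesses and takes a union bound, is a standard one and is the same in kind as that of \cite[Section~6]{SZ23}.
Deriving high connectivity from a condition on boundedly many vertices is the strategy of Even-Zohar--Farber--Mead \cite{EFM20}, Barmak \cite{Bar21}, and Barmak--Farber \cite{BF26} for ample and conic complexes, and Barmak's argument also works with subdivisions.
Their criteria require small subcomplexes to lie in the star of a vertex, so they do not apply here: a line and a complementary hyperplane never lie in a common star.
Building a cone one simplex at a time is also familiar from work on coboundary expansion of buildings and geometric lattices \cite{LMM16,DD23}.
Our contribution is the choice of lines in Lemma~\ref{lem:lines} and its use in Proposition~\ref{prop:connected}.
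The passage to fibering follows the method of \cite{JNW21} and \cite[Section~3]{SZ23}.
No result of \cite{SZ23} is used, and we do not address buildings of other types.

Section~\ref{sec:background} collects notation and background.
In Section~\ref{sec:extension} we show that most induced subcomplexes have an extension property, and in Section~\ref{sec:spherical} we show that this property forces them to be spherical, which proves the main theorem.
Section~\ref{sec:apps} contains the application to fibering.

\section{Background}\label{sec:background}

\subsection{Subcomplexes and subdivisions}

Throughout, we fix $k\ge 2$ and a prime power $q$, and set
\[
V\defeq\Field_q^{k+1},\qquad \Delta\defeq\Delta_k(q),\qquad N\defeq k^k.
\]
The complex $\Delta$ has dimension $k-1$.
A \emph{line} is a $1$-dimensional subspace of $V$.
We identify an induced subcomplex $X$ of $\Delta$ with its set of vertices.
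A \emph{random} induced subcomplex is obtained by keeping each vertex independently with probability $1/2$, so that probabilities are the same as proportions.

Simplices are non-empty, and $\abs{\sigma}$ is the number of vertices of $\sigma$.
The vertices of the second barycentric subdivision $\sd^2K$ of a simplicial complex $K$ are the non-empty chains $\sigma_1\subsetneq\dots\subsetneq\sigma_j$ of simplices of $K$.
A set of chains spans a simplex when it is totally ordered by inclusion.
We identify $\sd^2K$ with $K$ as a space.
The vertices of $\sd^2K$ lying in a closed simplex $\sigma$ of $K$ are then the chains of faces of $\sigma$.

A $d$-dimensional complex is \emph{$d$-spherical} if it has the homotopy type of a non-trivial wedge of $d$-spheres.
For $d\ge1$, this holds if and only if it is $(d-1)$-connected and has non-zero $d$th homology.

\subsection{Right-angled Coxeter groups and Morse theory}

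This subsection is needed only for Section~\ref{sec:apps}.
For a finite flag complex $L$, the \emph{right-angled Coxeter group} $W_L$ is generated by the vertices of $L$, with relations saying that each generator is an involution and that adjacent vertices commute.
Its \emph{Davis complex} $\Sigma_L$ is a CAT(0) cube complex with vertex set $W_L$; see \cite{Dav08}.
For each $g\in W_L$ and each simplex $\sigma$ of $L$, it has a cube with vertices $g\prod_{v\in\tau}v$, where $\tau$ runs over the subsets of $\sigma$.
The link of $g$ is a copy of $L$, in which $v$ corresponds to the edge from $g$ to $gv$.
The commutator subgroup $W_L'$ has finite index, and acts freely and cocompactly on $\Sigma_L$.

A \emph{Morse function} on a CAT(0) cube complex is a real-valued function that is affine on each cube, is non-constant on each edge, and maps the vertex set to a closed discrete set.
The \emph{ascending} (resp.\ \emph{descending}) \emph{link} of a vertex is the subcomplex of its link induced by the edges along which the function increases (resp.\ decreases).
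We use the following special case of results of Bestvina--Brady and Brady; see also \cite[Section~2.5]{Lod18}.

\begin{cit}[{\cite[Theorem~4.1]{BB97}, \cite[Theorem~4.7]{Bra99}}]\label{cit:morse}
Let $G$ act freely and cocompactly by automorphisms on a CAT(0) cube complex $\Sigma$, let $\psi\colon G\to\Z$ be an epimorphism, and let $h\colon\Sigma\to\R$ be a Morse function with $h(gx)=\psi(g)+h(x)$ for all $g\in G$ and $x\in\Sigma$.
If $d\ge1$ and all ascending and descending links are $d$-spherical, then $\ker\psi$ is of type $\F_d$ but not of type $\FP_{d+1}$.
\end{cit}

\section{The extension property}\label{sec:extension}

\begin{definition}[Extension property]
An induced subcomplex $X$ of $\Delta$ has the \emph{extension property} if, for every non-zero subspace $E\le V$ and all proper subspaces $U_1,\dots,U_N$ of $E$, there is a line $\ell\le E$ such that
\[
\ell\not\le U_i\quad\text{and}\quad U_i+\ell\in X\cup\{E\}\qquad\text{for all }1\le i\le N.
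\]
The $U_i$ may be zero and may be repeated, so the property applies to any non-empty family of at most $N$ proper subspaces of $E$.
\end{definition}

\begin{lemma}\label{lem:probability}
The probability that a random induced subcomplex $X$ of $\Delta$ does not have the extension property is at most
\[
\varepsilon_k(q)\defeq q^{(k+1)^2(N+1)}\,(1-2^{-N})^{\floor{q/N}}.
\]
\end{lemma}

\begin{proof}
Fix $E$ and $U_1,\dots,U_N$, and let $r\defeq\floor{q/N}$.
We choose lines $\ell_1,\dots,\ell_r$ in $E$ one after another, without reference to $X$, and write
\[
S_j\defeq\{U_1+\ell_j,\dots,U_N+\ell_j\}\setminus\{E\}.
\]
Take $\ell_j$ to be a line that lies in no $U_i$ and in no member of $S_1\cup\dots\cup S_{j-1}$.
This is possible because we are avoiding at most $jN\le q$ proper subspaces of $E$, and together these contain at most $q(\abs{E}/q-1)<\abs{E}-1$ non-zero vectors.

Each $S_j$ is a set of at most $N$ vertices of $\Delta$.
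These sets are pairwise disjoint, since $\ell_j$ lies in every member of $S_j$ and in no member of an earlier set.
Hence the $r$ events $S_j\subseteq X$ are independent, and each has probability at least $2^{-N}$.
If the $j$th event occurs, then $\ell_j$ is a line as required.
So the property fails for $(E,U_1,\dots,U_N)$ with probability at most $(1-2^{-N})^r$.

Every subspace of $V$ is the row space of a $(k+1)\times(k+1)$ matrix, so there are at most $q^{(k+1)^2(N+1)}$ tuples $(E,U_1,\dots,U_N)$.
The union bound finishes the proof.
\end{proof}

\section{Random subcomplexes are spherical}\label{sec:spherical}

Until Theorem~\ref{thm:main}, we fix an induced subcomplex $X$ of $\Delta$ with the extension property.
Let $Y$ be its $(k-2)$-skeleton, and let $C\defeq Y*\{V\}$ be the cone on $Y$ whose apex is the whole space $V$.
Each simplex $\sigma$ of $C$ is then a flag of at most $k$ non-zero subspaces of $V$.
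We write $\max\sigma$ for the largest of them, so that
\[
\abs{\sigma}\le k\quad\text{and}\quad\abs{\sigma}\le\dim(\max\sigma).
\]

\begin{lemma}\label{lem:lines}
There are lines $\ell_\sigma\le\max\sigma$, one for each simplex $\sigma$ of $C$, such that
\[
\ell_{\sigma_1}+\dots+\ell_{\sigma_j}\in X
\]
for every non-empty chain $\sigma_1\subsetneq\dots\subsetneq\sigma_j$ of simplices of $C$.
\end{lemma}

\begin{proof}
We choose the lines in order of increasing $\abs{\sigma}$, and when choosing $\ell_\sigma$ we take care of the chains ending in $\sigma_j=\sigma$.
Such a chain is determined by recording, for each vertex of $\sigma$, the first index at which it appears.
So there are at most $k^k=N$ such chains.

Let $E\defeq\max\sigma$.
For each of these chains, consider the subspace
\[
U\defeq\ell_{\sigma_1}+\dots+\ell_{\sigma_{j-1}},
\]
which is $0$ if $j=1$.
It lies in $E$, and it is a proper subspace of $E$ because $\dim U\le j-1<\abs{\sigma}\le\dim E$.
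The extension property therefore gives a line $\ell_\sigma\le E$ with $U+\ell_\sigma\in X\cup\{E\}\subseteq X\cup\{V\}$ for all these $U$.
Since $\dim(U+\ell_\sigma)\le j\le k<\dim V$, we have $U+\ell_\sigma\in X$.
\end{proof}

\begin{proposition}\label{prop:connected}
The complex $X$ is $(k-2)$-connected.
\end{proposition}

\begin{proof}
With the lines from Lemma~\ref{lem:lines}, define
\[
f\colon\sd^2C\to X,\qquad(\sigma_1\subsetneq\dots\subsetneq\sigma_j)\mapsto\ell_{\sigma_1}+\dots+\ell_{\sigma_j}.
\]
Nested chains have nested sums, so $f$ is a simplicial map.
In particular $X$ is non-empty.
As $C$ is a cone, the restriction $f|_Y$ is null-homotopic.

We claim that $f|_Y$ is homotopic to the inclusion $Y\to X$.
This is the usual carrier argument.
For a simplex $\sigma$ of $Y$, let $X_\sigma$ be the subcomplex of $X$ induced by the vertices contained in $\max\sigma$.
It is a cone with apex $\max\sigma$, and it contains $X_\tau$ for every face $\tau$ of $\sigma$.
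The inclusion sends $\sigma$ into $X_\sigma$.
So does $f$, because $\ell_\tau\le\max\tau\le\max\sigma$ for every face $\tau$ of $\sigma$.
We build a homotopy sending each $\sigma\times[0,1]$ into $X_\sigma$, by induction on $\dim\sigma$.
At each step it is already defined on the boundary of the ball $\sigma\times[0,1]$, with values in the contractible complex $X_\sigma$, so it extends over the ball.

Thus the inclusion of the $(k-2)$-skeleton $Y$ into $X$ is null-homotopic.
Any map $S^i\to X$ with $i\le k-2$ can be homotoped into $Y$, and so is null-homotopic too.
\end{proof}

This is all that the theorem of Schesler--Zaremsky requires.
The next lemma shows that the connectivity cannot be improved.

\begin{lemma}\label{lem:top}
We have $H_{k-1}(X)\ne0$.
\end{lemma}

\begin{proof}
Choose lines $\ell_1,\dots,\ell_{k+1}$ in turn, obtaining $\ell_j$ from the extension property applied to $E=V$ and the sums of all subsets of $\{\ell_1,\dots,\ell_{j-1}\}$.
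There are at most $2^k\le N$ such sums, and all are proper subspaces of $V$.
The resulting lines are independent, and the sum of each non-empty proper subset of them is a vertex of $X$.
These vertices span the barycentric subdivision of the boundary of a $k$-simplex.
Its fundamental cycle is non-zero in $H_{k-1}(X)$, because $X$ has no $k$-simplices.
\end{proof}

\begin{theorem}[Most subcomplexes are spherical]\label{thm:main}
Let $k\ge2$.
The proportion of induced subcomplexes of $\Delta_k(q)$ that are not $(k-1)$-spherical is at most $\varepsilon_k(q)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:connected} and Lemma~\ref{lem:top}, every induced subcomplex with the extension property is $(k-1)$-spherical.
Now apply Lemma~\ref{lem:probability}.
\end{proof}

\begin{corollary}[{\cite[Theorem~8.7]{SZ23}}]\label{cor:SZ}
Let $k\ge2$ and let $(p_n)_{n\in\N}$ be a strictly increasing sequence of primes.
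There is a constant $\delta<1$ such that, for all but finitely many $n$, the proportion of induced subcomplexes of $\Delta_k(p_n)$ that are not $\floor{\frac{k-1}{2}}$-connected is less than $\delta^n$.
\end{corollary}

\begin{proof}
Choose $\delta$ with $(1-2^{-N})^{1/N}<\delta<1$.
The first factor of $\varepsilon_k(q)$ is polynomial in $q$, so $\varepsilon_k(q)<\delta^q$ for all large $q$.
Since $p_n\ge n$ and $\floor{\frac{k-1}{2}}\le k-2$, the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The only finite thick buildings of type $A_k$, $k\ge2$, that are not of the form $\Delta_k(q)$ come from non-Desarguesian projective planes.
The proof covers these as well.
In a plane of order $q$, regard the empty set, the points, the projective lines, and the plane as the subspaces of dimension $0,1,2,3$, and read sums as spans.
The two counts in Lemma~\ref{lem:probability} remain valid: there are $2(q^2+q+1)+2\le q^9$ subspaces, and the points of a non-empty subspace cannot be covered by $q$ proper subspaces.
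Everything else is unchanged.
\end{remark}

\section{Application to fibering}\label{sec:apps}

The proof below is the game of \cite{JNW21} for the coloring of $\Delta$ by dimension, combined with the counting argument of \cite[Lemma~3.5]{SZ23}.
We give the height function explicitly to keep the argument self-contained.

\begin{theorem}\label{thm:fibering}
Let $k\ge2$ and suppose that $\varepsilon_k(q)<2^{-k}$, as is the case for all sufficiently large $q$.
Then there is an epimorphism $W_\Delta'\to\Z$ whose kernel is of type $\F_{k-1}$ but not of type $\FP_k$.
\end{theorem}

\begin{proof}
For an induced subcomplex $X$ and a subset $I\subseteq\{1,\dots,k\}$, let $X^I$ be the symmetric difference of $X$ with the set of vertices whose dimension lies in $I$.
Each of the $2^k$ maps $X\mapsto X^I$ permutes the induced subcomplexes of $\Delta$.
By Theorem~\ref{thm:main} and the union bound, we can therefore fix $X$ such that every $X^I$ is $(k-1)$-spherical.

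For a vertex $U$ of $\Delta$, set $s_U\defeq1$ if $U\in X$ and $s_U\defeq-1$ otherwise.
Let $U$ act on $\R^k$ by replacing the coordinate $x_i$ with $s_U-x_i$, where $i=\dim U$.
These maps are involutions, and those of adjacent vertices commute because they involve different coordinates.
So we get an affine action of $W_\Delta$ on $\R^k$.
The linear part $A_g$ of an element $g$ is a diagonal matrix with diagonal entries $\pm1$.
Let $I(g)$ be the set of positions of the entries $-1$, and let $h(g)\in\Z$ be the sum of the coordinates of $g\cdot0$.

For every simplex $\tau$ of $\Delta$ we have
\[
\Bigl(g\prod_{U\in\tau}U\Bigr)\cdot0=g\cdot0+\sum_{U\in\tau}s_U\,A_g\,e_{\dim U},
\]
where $e_1,\dots,e_k$ is the standard basis.
This shows that $h$ extends affinely over the cubes of $\Sigma_\Delta$, and that $h(gU)-h(g)$ equals $1$ if $U\in X^{I(g)}$ and equals $-1$ otherwise.
Hence $h$ is a Morse function.
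Its ascending link at $g$ is $X^{I(g)}$, and its descending link is $X^J$ for $J=\{1,\dots,k\}\setminus I(g)$.
Both are $(k-1)$-spherical.

The matrices $A_g$ commute, so every $g\in W_\Delta'$ acts on $\R^k$ as a translation.
Thus $h(gx)=h(g)+h(x)$ for all $g\in W_\Delta'$ and all vertices $x$, and hence for all points $x$ of $\Sigma_\Delta$.
In particular $h$ restricts to a homomorphism $\psi\colon W_\Delta'\to\Z$.
If $\psi$ were trivial, then $h$ would attain a maximum by cocompactness, whereas all ascending links are non-empty.
So after dividing $h$ and $\psi$ by a positive integer we may assume that $\psi$ is onto, and Citation~\ref{cit:morse} applies with $d=k-1$.
\end{proof}

Since $\floor{\frac{k+1}{2}}\le k-1$, it follows that $W_{\Delta_k(p_n)}'$ algebraically $\F_{\floor{\frac{k+1}{2}}}$-fibers for all but finitely many $n$, which is \cite[Theorem~10.1]{SZ23}.
Theorem~\ref{thm:fibering} also extends \cite[Theorem~10.2]{SZ23} from $k\le3$ to all $k$.

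\end{document}
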